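# A short proof of the local dyadic theorem for binary clutters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alghasi, Guenin and Tunçel proved that the fractional packing problem of a binary clutter has a dyadic optimal solution when the weights are minimal and the optimal face of the covering polyhedron contains an integral corner satisfying a compatibility condition. We give a short proof that uses only textbook facts about polyhedra. The proof also gives more. The weights need not be minimal, and compatibility is needed only for faces of codimension at least 8. Their degeneracy condition $k(\ell+1)\le 6$ is relaxed to $k\le 7$, with no bound on $\ell$.

## 1. Introduction

A *clutter* $\mathcal C$ on a set $E$ of size $n$ is a family of subsets of $E$, none containing another. We assume $\mathcal C\neq\emptyset$ and $\emptyset\notin\mathcal C$. A *cover* is a set that meets every member of $\mathcal C$. The clutter is *binary* if $|S\cap B|$ is odd for every $S\in\mathcal C$ and every inclusion-wise minimal cover $B$.

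Write $\chi_S$ for the incidence vector of $S$, and let
$$P=\{x\in\mathbb R^E:\ x\ge 0,\ \ \chi_S\cdot x\ge 1\text{ for all }S\in\mathcal C\}.$$
For $w\in\mathbb Z_+^E$, the *$w$-optimal face* is the set of minimizers of $w\cdot x$ over $P$. The dual linear program is
$$\max\Big\{\sum_{S\in\mathcal C}y_S:\ \sum_{S\in\mathcal C}y_S\chi_S\le w,\ \ y\ge0\Big\}.\tag{D}$$
A vector is *dyadic* if each entry is an integer divided by a power of two.

### Previous results

Seymour conjectured in 1975 that (D) has a dyadic optimal solution whenever $P$ is integral [11, §79.3e]. This is known for:

- dicuts [9] and dijoins [6];
- $T$-cuts [8] and $T$-joins [3];
- odd cycles of graphs [5];
- instances of optimal value two [1];
- clutters in which every member meets every minimal cover at most three times [7].

Alghasi, Guenin and Tunçel [4] proposed a local version of the conjecture and proved a case of it. Their theorem uses the following notions.

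An *edge* is a one-dimensional face of $P$, bounded or not. A vertex $v$ is an *integral corner* if $v$ and all vertices adjacent to it are integral. Let $F$ be a proper face containing $v$, and let $\sigma(F)$ be the number of facets containing $F$.

- An *immediate superface* of $F$ is a face $G\supset F$ with $\dim G=\dim F+1$.
- A set of edges at $v$ is *$(F,v)$-saturating* if no facet containing $F$ contains all of them.
- $F$ is *$v$-compatible* if every $(F,v)$-saturating set includes an edge that lies in an immediate superface of $F$.

The vertex $v$ is *$(k,\ell)$-degenerate* if it lies on $n+k$ edges and $n+\ell$ facets. The weights $w$ are *minimal* if every element lies in a cover of minimum weight.

**Theorem A** ([4, Theorems 2 and 1]). *Let $\mathcal C$ be binary, let $w$ be minimal, and let $v$ be an integral corner in the $w$-optimal face $\bar F$. Then (D) has a dyadic optimal solution if either*

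*(a) every face $F\supseteq\bar F$ with $\sigma(F)\ge7$ is $v$-compatible, or*

*(b) $v$ is $(k,\ell)$-degenerate with $k(\ell+1)\le 6$.*

Part (a) is the main theorem of [4], and (b) is its main corollary. We know of no other proof. The proof in [4] has three components:

1. a theorem on circuit–cocircuit intersections in binary matroids, proved using even-cycle matroids;
2. a minimal-counterexample case analysis of the faces with $\sigma(F)\le6$;
3. an induction along a chain of faces, adapted from [2, 7].

### What is new

Write $\operatorname{codim}F=n-\dim F$.

**Theorem B.** *Let $\mathcal C$ be binary, let $w\in\mathbb Z_+^E$ be arbitrary, and let $v$ be an integral corner in the $w$-optimal face $\bar F$. Then (D) has a dyadic optimal solution if either*

*(a) every face $F\supseteq\bar F$ with $\operatorname{codim}F\ge8$ is $v$-compatible, or*

*(b) $v$ lies on at most $n+7$ edges.*

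Since $\sigma(F)\ge\operatorname{codim}F$ and $\ell\ge0$, each part of Theorem B implies the corresponding part of Theorem A.

The main contribution is the proof. The matroid theory is replaced by the observation that the edge directions at $v$ with at most one positive entry already span $\mathbb R^E$ (Lemmas 1 and 2). The case analysis is replaced by one rank count (Lemma 3).

The remaining step, Lemma 4, is not new. It combines the braces of Guenin and Tunçel [7] with the density argument of Abdi, Cornuéjols, Guenin and Tunçel [2], as in [4, §5]. We prove it in full, so no result of these papers is assumed.

## 2. Notation and standard facts

The polyhedron $P$ is pointed and full-dimensional, and its recession cone is $\mathbb R^E_+$. The *rows* are the left-hand sides of its defining inequalities: the vectors $\chi_S$ for $S\in\mathcal C$, and the unit vectors $e_j$ for $j\in E$. Every row is a $0/1$ vector, and every right-hand side is $0$ or $1$.

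For a nonempty face $F$, let $R(F)$ be the family of rows whose inequalities are tight on all of $F$. Let $L(F)$ be the linear space parallel to the affine hull of $F$. We use four standard facts (see [10, §7.9 and Chapter 8] and [12]).

**(F1)** $L(F)=R(F)^\perp$, so $\operatorname{rank}R(F)=\operatorname{codim}F$. Every facet is defined by one of the inequalities.

**(F2)** If $v$ is a vertex of $F$, then $F-v$ lies in the cone generated by the directions of the edges of $F$ at $v$. In particular, these directions span $L(F)$.

**(F3)** A face $F$ of codimension $c\ge1$ has at least $c$ immediate superfaces. Indeed, they correspond to the extreme rays of the pointed $c$-dimensional cone $\{x: a\cdot x\ge0\text{ for all }a\in R(F)\}/L(F)$.

**(F4)** (Strict complementarity.) If $\bar F$ is the $w$-optimal face, then $w$ is a linear combination of $R(\bar F)$ in which every coefficient is positive.

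From now on, $\mathcal C$, $w$, $\bar F$ and $v$ are as in the first sentence of Theorem B.

An integral vertex $x$ of $P$ is the incidence vector of a minimal cover. Otherwise $x-e_j\in P$ for some $j$, and $x$ would be the midpoint of the two points $x\pm e_j$ of $P$. So $v=\chi_B$ for a minimal cover $B$. Since $v$ is an integral corner, each edge at $v$ has a *direction* of one of two forms:

- $d=e_j$, if the edge is unbounded;
- $d=\chi_{B'}-\chi_B$, if the edge is bounded with other end $\chi_{B'}$, where $B'$ is a minimal cover.

In both cases $d$ has entries in $\{0,\pm1\}$ and is nonnegative outside $B$. Also, $a\cdot d\ge0$ for every row $a$ that is tight at $v$.

The following is a special case of a notion from [7].

**Definition.** A *brace* for a proper face $F$ is a pair $(a,d)$ such that $a\in R(F)$, the vector $d$ is integral and lies in $L(G)$ for some immediate superface $G$ of $F$, and $a\cdot d\in\{1,2,4\}$.

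We will show that, under either hypothesis of Theorem B, every proper face containing $\bar F$ has a brace.

## 3. The proof

Call an edge at $v$, and its direction, *short* if the direction has at most one positive entry. Since rows are $0/1$ vectors,
$$a\cdot d\in\{0,1\}\quad\text{whenever $d$ is short and the row $a$ is tight at $v$.}\tag{1}$$

**Lemma 1.** *The short directions span $\mathbb R^E$.*

*Proof.* Let $j\in E$. Since $v+e_j\in P$, (F2) gives $e_j=\sum_i\lambda_id_i$ with edge directions $d_i$ and all $\lambda_i>0$. The $d_i$ are nonnegative outside $B$, so they all vanish outside $B\cup\{j\}$. If $d_i$ is a unit vector, it is short. Otherwise $d_i=\chi_{B'}-\chi_B$ is nonpositive on $B$, so it can be positive only at $j$. Hence every $d_i$ is short. ∎

**Lemma 2.** *Every $v$-compatible proper face $F\ni v$ has a brace.*

*Proof.* Call an edge at $v$ *far* if it lies in no immediate superface of $F$. By compatibility, the set of far edges is not $(F,v)$-saturating. So some facet contains $F$ and all the far edges. Let $a\in R(F)$ be a row defining this facet. Since $a\ne0$, Lemma 1 and (1) give a short edge whose direction $d$ satisfies $a\cdot d=1$. This edge is not contained in the facet, so it is not far. Hence $(a,d)$ is a brace. ∎

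**Lemma 3.** *Every proper face $F\ni v$ with $\operatorname{codim}F\le7$ has a brace.*

*Proof.* Let $G$ be any immediate superface of $F$. By (F2), some edge of $G$ at $v$ has direction $d\notin L(F)$. So $a\cdot d>0$ for some $a\in R(F)$. If $a$ or $d$ is a unit vector, then $a\cdot d=1$ and $(a,d)$ is a brace.

Otherwise $a=\chi_S$ and $d=\chi_{B'}-\chi_B$, where $S\in\mathcal C$, $|S\cap B|=1$ and $\chi_{B'}\in G$. Then $a\cdot d=|S\cap B'|-1$, which is even because $\mathcal C$ is binary. So $(a,d)$ is a brace unless $|S\cap B'|\ge7$.

Suppose $|S\cap B'|\ge7$, and consider the matrix with rows $R(G)$. Its rank is $\operatorname{codim}G\le6$. Each of its rows is tight at $\chi_{B'}$, and so has at most one nonzero entry in $B'$. Thus the columns indexed by $B'$ have pairwise disjoint supports. The nonzero ones are therefore linearly independent, so there are at most six of them. Hence column $j$ is zero for some $j\in S\cap B'$. This says that $e_j\in L(G)$. Since $\chi_S\cdot e_j=1$, the pair $(\chi_S,e_j)$ is a brace. ∎

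**Lemma 4.** *If every proper face containing $\bar F$ has a brace, then (D) has a dyadic optimal solution.*

*Proof.* We claim that for every face $F\supseteq\bar F$, every dyadic vector $u\in\operatorname{span}R(F)$ is a linear combination of $R(F)$ with dyadic coefficients, of arbitrary sign. We use induction on $\operatorname{codim}F$. If $F=P$, then $u=0$.

Otherwise take a brace $(a,d)$ for $F$, with its immediate superface $G$. Since $a\cdot d\ne0$, we have $d\notin L(F)$, so $L(G)=L(F)+\mathbb Rd$. The number $\lambda=(u\cdot d)/(a\cdot d)$ is dyadic. The dyadic vector $u-\lambda a$ is orthogonal to both $L(F)$ and $d$, so it lies in $L(G)^\perp=\operatorname{span}R(G)$. By induction it is a dyadic combination of $R(G)\subseteq R(F)$. Adding $\lambda a$ proves the claim.

Let $N$ be the matrix with columns $R(\bar F)$. By (F4), the system $Ny=w$ has a solution $y^*$ with all entries positive. By the claim, it also has a dyadic solution $z$. Write $y^*=z+\sum_it_ih_i$, where the $h_i$ are integer vectors forming a basis of $\ker N$. Replacing each $t_i$ by a sufficiently close dyadic number gives a solution that is both positive and dyadic.

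Extending this solution by zeros, we obtain
$$w=\sum_{S\in\mathcal C}y_S\chi_S+\sum_{j\in E}s_je_j$$
with $y$ and $s$ dyadic, nonnegative, and supported on rows tight at $v$. So $y$ is feasible for (D). Taking the inner product with $v$ gives $\sum_Sy_S=w\cdot v$, so $y$ is optimal. ∎

**Proof of Theorem B(a).** A proper face containing $\bar F$ has a brace by Lemma 2 if its codimension is at least $8$, and by Lemma 3 otherwise. Apply Lemma 4. ∎

**Proof of Theorem B(b).** Suppose that some proper face $F\supseteq\bar F$ has no brace, and let $c=\operatorname{codim}F$. By Lemma 3, $c\ge8$. We count three disjoint families of edges at $v$.

1. By (F2), at least $n-c$ edges lie in $F$.
2. At least $c$ edges lie in an immediate superface of $F$ but not in $F$. Indeed, there are at least $c$ immediate superfaces by (F3), each contains such an edge by (F2), and any two of them meet exactly in $F$.
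3. At least $c$ edges lie in no immediate superface of $F$. Indeed, by Lemma 1, at least $c$ short edges have direction $d\notin L(F)$. For each of them, (1) gives a row $a\in R(F)$ with $a\cdot d=1$. If the edge lay in an immediate superface, then $(a,d)$ would be a brace.

So $v$ lies on at least $n+c\ge n+8$ edges, a contradiction. Hence Lemma 4 applies. ∎

## 4. Remarks

**Arbitrary clutters.** The binary hypothesis is used only for the parity of $a\cdot d$ in Lemma 3. Without it, that lemma still holds when $\operatorname{codim}F\le4$. In that range, if $a\cdot d\notin\{1,2\}$, then $|S\cap B'|\ge4>\operatorname{rank}R(G)$, and we find a zero column as before. So Theorem B holds for *every* clutter if $8$ is replaced by $5$ in (a), and $n+7$ by $n+4$ in (b).

**Why no matroid theory is needed.** In [4, §5.2], the matroid theorem handles a member $S$, tight at $v$, for which every unbounded edge at $v$ lies in the hyperplane $\chi_S\cdot x=1$. This case never occurs. Run the proof of Lemma 1 with $j$ the unique element of $S\cap B$. Every $d_i$ then vanishes outside $B$. No bounded edge has such a direction, because $B$ contains no other cover. So every $d_i$ is a unit vector, necessarily $e_j$. Hence $v+\mathbb R_+e_j$ is an edge, and it leaves the hyperplane.

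**Scope.** Two intermediate results of [4] are of independent interest: the circuit–cocircuit theorem, and the existence of a half-integral optimal solution when $\sigma(\bar F)\le6$. Our proof bypasses both and does not reprove them. It does not settle Seymour's conjecture or its local version in general.
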